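\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hG}{\widehat G}
\allowdisplaybreaks
\title{The ordering threshold of the $O(N)$ model with Villain-type interaction on the torus of dimension $d\geq3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the $O(N)$ model with heat-kernel (Villain-type) interaction on the torus of dimension $d\geq3$ has long-range order for every $N\geq2$ and every $\beta>Nb_d$. The constant $b_d$ is explicit, with $b_3=0.3562\dots$, and we obtain an explicit lower bound on the order parameter on every finite torus. Both are optimal. As $N\to\infty$ the lower bound becomes an equality, and correlations decay exponentially when $\beta/N$ stays below $b_d$. More generally, the transition takes place at $(1+o(1))(N-1)b_d$ as $N+d\to\infty$ with $N\geq3$. Long-range order was previously known for sufficiently large $\beta$, by a theorem of Han.
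\end{abstract}

\section{Introduction}
Let $\T_L^d=(\mathbb Z/L\mathbb Z)^d$ with $L\geq2$, and let $V=L^d$. The edges of the torus are the $dV$ pairs $e=(z,z')$ with $z'=z+\mathbf e_i$, so they are doubled when $L=2$. For $\sigma:\T_L^d\to\Sp$ we write $c_e=\langle\sigma_z,\sigma_{z'}\rangle$. The $O(N)$ model with kernel $K:[-1,1]\to(0,\infty)$ is the probability measure
\[
\mathbb P(d\sigma)=\frac1Z\prod_e K(c_e)\,d\sigma,
\]
where $d\sigma$ is the product of the uniform probability measures on $\Sp$. For $k\in\frac{2\pi}{L}\T_L^d$ put
\[
\hG(k)=\frac1V\,\E\Big|\sum_z e^{ik\cdot z}\sigma_z\Big|^2,\qquad \eps(k)=\sum_{i=1}^d(2-2\cos k_i).
\]
The order parameter is
\[
m_L^2=\frac{\hG(0)}V=\frac1{V^2}\sum_{z,z'}\E\langle\sigma_z,\sigma_{z'}\rangle ,
\]
and long-range order means $\inf_Lm_L^2>0$.

For the spin $O(N)$ model, $K(c)=e^{\beta c}$, Fr\"ohlich, Simon and Spencer \cite{FSS} proved the infrared bound $\hG(k)\leq N/(\beta\eps(k))$. In dimension $d\geq3$ it gives long-range order as soon as
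\[
\beta>Ng_d,\qquad g_d:=\int_{[-\pi,\pi]^d}\frac1{\eps(k)}\,\frac{dk}{(2\pi)^d}.
\]
The constant $g_d$ cannot be improved uniformly in $N$. The model converges to the spherical model as $N\to\infty$ \cite{Sta,KT}, and Kupiainen \cite{Kup} proved exponential decay for large $N$ at every temperature above the critical temperature of that limit. See \cite{AK,JHL} for recent work on the limit.

This paper concerns the following model.
\begin{defn}
The Villain $O(N)$ model at inverse temperature $\beta$ is the $O(N)$ model with $K=h$, where $h(\langle x,y\rangle)$ is the kernel of $e^{\Delta/(2\beta)}$ with respect to the uniform probability measure on $\Sp$, and $\Delta$ is the Laplace--Beltrami operator.
\end{defn}
For $N=2$ this is the Villain model, whose long-range order at low temperature is classical \cite{FS}. For $N\geq3$, long-range order at large $\beta$ was recently proved by Han \cite{Han}. The proof there gives
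\begin{equation}\label{han}
\hG(k)\leq\frac{2d\,(e^{(N-1)/\beta}-1)}{\eps(k)},\qquad k\neq0 .
\end{equation}
This yields order for $\beta>(N-1)/\log(1+\frac1{2dg_d})$. That value is about $1.97(N-1)$ for $d=3$, and it tends to $(N-1)/\log2$ as $d\to\infty$.

We find the threshold and the order parameter that play, for the Villain $O(N)$ model, the role of $Ng_d$ and $1-Ng_d/\beta$. As for the spin model, they are valid bounds for every $N$ and they are exact in the limit $N\to\infty$.

\section{Main results}
From now on the model is the Villain $O(N)$ model and $d\geq3$. We begin with an infrared bound that removes the factor $2d$ from \eqref{han}.

\begin{thm}\label{IR}
Let $N\geq2$, $L\geq2$ and $\beta>0$. The number $M$ defined in \eqref{defM} below satisfies $M\leq e^{(N-1)/\beta}-1$, and
\[
\hG(k)\leq\frac M{\eps(k)}\qquad\text{for all }k\neq0 .
\]
\end{thm}

The constant $M$ is the expectation of a function of one edge. Estimating it together with the nearest-neighbour correlation leads to the following quantities.

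\begin{defn}
For $b>0$, let $y>0$ solve $y\tanh\frac y2=\frac{d-1}{2db}$, and set
\[
M_*(b)=\frac{2d}{d-1}(\cosh y-1).
\]
The function $M_*$ is decreasing. Let $b_d$ be the solution of $g_dM_*(b_d)=1$, that is,
\[
b_d=g_d\,\frac{\sinh y_d}{y_d},\qquad \cosh y_d=1+\frac{d-1}{2dg_d}.
\]
\end{defn}
Since $g_3=0.25273\dots$, we have $b_3=0.3562\dots$. Since $g_d\sim1/(2d)$, we have $b_d\sim1/(2\log d)$ as $d\to\infty$. We also write
\[
g_{d,L}=\frac1V\Big(\frac1{4d}+\sum_{k\neq0}\frac1{\eps(k)}\Big),
\]
which tends to $g_d$ as $L\to\infty$. Our main result is the following.

\begin{thm}\label{LRO}
For all $N\geq2$, $L\geq2$ and $\beta>0$,
\begin{equation}\label{main}
m_L^2\ \geq\ 1-g_{d,L}\,M_*(\beta/N).
\end{equation}
For every $b>b_d$ there is $C=C(b,d)>0$ such that $m_L^2\geq C$ for all $N\geq2$, $L\geq2$ and $\beta\geq bN$. In particular, there is long-range order for every $\beta>Nb_d$.
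\end{thm}

The next theorem shows that neither $b_d$ nor the right side of \eqref{main} can be improved.

\begin{thm}\label{largeN}
Fix $d\geq3$ and let $\beta=\beta_N$ satisfy $\beta_N/N\to b\in(0,\infty)$.
\begin{enumerate}
\item As $\min(N,L)\to\infty$, we have $m_L^2\to\max\{1-g_dM_*(b),\,0\}$.
\item If $b<b_d$, there are $C,\delta>0$ such that, for all large $N$ and all large even $L$,
\begin{equation}\label{decay}
0\leq\E\langle\sigma_z,\sigma_{z'}\rangle\leq Ce^{-\delta\operatorname{dist}(z,z')}\qquad\text{for all }z,z'\in\T_L^d.
\end{equation}
\end{enumerate}
\end{thm}
Note that $b_d>g_d$. Hence the bound $\hG(k)\leq N/(\beta\eps(k))$ of the spin model is false for the Villain model. In high dimension we can locate the transition for each fixed $N$ as well.

\begin{thm}\label{larged}
Let $N\geq3$ and $s=\frac{N-1}{2\beta}$. If $(5+2s)e^sg_d<1$, there is long-range order. If $s>\log(4d)$, then \eqref{decay} holds for all $L$, with some $C,\delta>0$ that do not depend on $L$.
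\end{thm}

Let $\beta_+(N,d)$ be the infimum of those $\beta_0$ such that there is long-range order at every $\beta>\beta_0$. Let $\beta_-(N,d)$ be the supremum of those $\beta_0$ such that, at every $\beta<\beta_0$, a bound \eqref{decay} holds for all large even $L$.

\begin{cor}\label{cor}
For all $N\geq3$ and $d\geq3$,
\[
\frac{N-1}{2\log(4d)}\leq\beta_-(N,d)\leq\beta_+(N,d)\leq Nb_d ,
\qquad\text{and}\qquad
\lim_{N+d\to\infty}\frac{\beta_\pm(N,d)}{(N-1)b_d}=1 .
\]
\end{cor}
One expects that $\beta_-=\beta_+$ for every fixed $N$ and $d$. We do not prove this. Our results only show that the window between them has vanishing relative width.

\medskip
We now describe the proofs and their sources.

The spectral representation behind Theorem \ref{IR} is that of the appendix of \cite{FSS}; see also \cite{Sok,ADC}. We compute the total mass of the spectral measure, which allows the $d$ directions to be combined without loss. The computation uses the annihilation operators on the sphere of Hall and Mitchell \cite{HM}. The explicit bound on $M$ in Theorem \ref{IR} amounts to an inequality already used in \cite{Han}.

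For Theorem \ref{LRO} we combine the infrared bound with the sum rule for the nearest-neighbour correlation, an idea of Kennedy, Lieb and Shastry \cite{KLS}. The new input is a nonlinear inequality between this correlation and $M$ (Lemma \ref{key}).

The decay in Theorem \ref{largeN} follows Kupiainen's strategy \cite{Kup}: a random walk expansion, in the form of \cite{BFS}, is estimated by reflection positivity. To carry this out for the heat kernel, we show that $h$ has only real zeros. That argument adapts the motion of zeros under the backward heat flow studied in \cite{dB,CSV}.

Section \ref{S3} proves Theorem \ref{IR}, and Section \ref{S4} proves Theorem \ref{LRO}. Section \ref{S5} studies the heat kernel. Section \ref{S6} proves the first part of Theorem \ref{largeN}. Section \ref{S7} proves its second part, Theorem \ref{larged} and Corollary \ref{cor}.

\section{Transfer Matrix Formalism and Infrared Bound}\label{S3}
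Write $t=1/\beta$ and $\alpha=(N-2)/2$. Let $P_l(\langle x,y\rangle)$ be the kernel of the projection onto the space $\mathcal H_l$ of spherical harmonics of degree $l$. For $N\geq3$ we have $P_l=\frac{l+\alpha}{\alpha}\mathcal C_l^\alpha$, where $\mathcal C_l^\alpha$ is the Gegenbauer polynomial. For $N=2$ we have $P_0=1$ and $P_l(\cos\theta)=2\cos l\theta$ for $l\geq1$. Then
\[
h=\sum_{l\geq0}q_lP_l,\qquad q_l=e^{-tl(l+N-2)/2}.
\]
The three-term recurrence \cite[\S18.9]{DLMF} can be written as
\begin{equation}\label{rec}
c\sum_lf_lP_l(c)=\sum_l(a_l^+f_{l+1}+a_l^-f_{l-1})P_l(c),\qquad a_l^-=\frac l{2l+N-2},\quad a_l^+=1-a_l^- ,
\end{equation}
with $a_0^-=0$. Define
\[
\gamma_l^-=\frac{a_l^+q_{l+1}+a_l^-q_{l-1}}{q_l},\qquad \gamma_l^+=q_l\Big(\frac{a_l^+}{q_{l+1}}+\frac{a_l^-}{q_{l-1}}\Big).
\]
With $y_l=t(l+\alpha)$ we have $q_{l\pm1}/q_l=e^{-t/2\mp y_l}$. Therefore
\begin{equation}\label{gamma}
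\gamma_l^\pm=e^{\pm t/2}\Big(\cosh y_l\pm t\alpha\,\frac{\sinh y_l}{y_l}\Big).
\end{equation}
Finally, for any edge $e$, let
\begin{equation}\label{defM}
\bar c=\E c_e,\qquad \pi(l)=\E\,\frac{q_lP_l(c_e)}{h(c_e)},\qquad M=\sum_l\pi(l)(\gamma_l^+-\gamma_l^-).
\end{equation}
By symmetry these do not depend on $e$. We have $\sum_l\pi(l)=1$, and \eqref{rec} gives
\begin{equation}\label{moments}
\sum_l\pi(l)\gamma_l^-=\bar c,\qquad \sum_l\pi(l)\gamma_l^+=\bar c+M .
\end{equation}

\begin{lem}\label{spec}
We have $\pi(l)\geq0$ for all $l$. For every $k'=(k_2,\dots,k_d)$ there is a measure $\varrho$ on $(0,\infty)$, of total mass at most $M$, such that
\[
\hG(k_1,k')=\int\frac{d\varrho(w)}{2-2\cos k_1+w}\quad(k_1\neq0),\qquad \hG(0,k')\geq\int\frac{d\varrho(w)}w .
\]
\end{lem}
\begin{proof}
Cut the torus into $L$ layers orthogonal to $\mathbf e_1$. The configurations $\sigma^{(0)},\dots,\sigma^{(L-1)}$ on the layers belong to $X=(\Sp)^{\T_L^{d-1}}$. Let $W(x)$ be the product of the weights of the edges inside a layer. Let $T$ be the operator on the real space $L^2(X,W\,dx)$ with kernel
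\[
T(x,x')=\prod_zh(\langle x_z,x_z'\rangle).
\]
All $q_l$ are positive, so $T$ is positive and injective. It has an orthonormal eigenbasis $(\phi_n)$ with eigenvalues $\lambda_n>0$, and $Z=\sum_n\lambda_n^L$.

\emph{Step 1: the spectral formula.} For a bounded real function $\Phi$ on $X$, let $\Phi_{nn'}=(\phi_n,\Phi\phi_{n'})$. Then
\[
\E\big[\Phi(\sigma^{(0)})\Phi(\sigma^{(p)})\big]=Z^{-1}\sum_{n,n'}\lambda_n^{L-p}\lambda_{n'}^p\Phi_{nn'}^2,\qquad 0\leq p<L .
\]
We multiply by $\cos(pk_1)$, sum the geometric series in $p$, and symmetrize in $n,n'$. This gives
\[
\frac1L\E\Big|\sum_pe^{ipk_1}\Phi(\sigma^{(p)})\Big|^2=\frac1{2Z}\sum_{\lambda_n\neq\lambda_{n'}}\Phi_{nn'}^2\frac{(\lambda_n^L-\lambda_{n'}^L)(\lambda_n^2-\lambda_{n'}^2)}{(\lambda_n-\lambda_{n'})^2+\lambda_n\lambda_{n'}(2-2\cos k_1)}+A\,\mathbf 1_{k_1=0}.
\]
The constant $A\geq0$ comes from the pairs of equal eigenvalues. The sum equals $\int(2-2\cos k_1+w)^{-1}d\varrho_\Phi(w)$ for a positive measure $\varrho_\Phi$ carried by the points $(\lambda_n-\lambda_{n'})^2/(\lambda_n\lambda_{n'})$. Its total mass is
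\begin{equation}\label{mass}
|\varrho_\Phi|=\frac1Z\sum_{n,n'}\Phi_{nn'}^2\Big(\frac{\lambda_n^{L+1}}{\lambda_{n'}}-\lambda_n^{L-1}\lambda_{n'}\Big).
\end{equation}

\emph{Step 2: a positive functional.} In $\mathcal K=L^2(X,dx)$ consider the vectors
\[
v(x)=\bigotimes_z\sum_l\sqrt{q_l}\,P_l(\langle x_z,\cdot\rangle),\qquad U\phi=\int\phi(x)v(x)W(x)\,dx .
\]
Then $(v(x),v(x'))=T(x,x')$ and $U^*U=T$. Each operator $B$ on $\mathcal K$ used below changes the degrees by a bounded amount, and its norm grows at most exponentially with the degrees. The components of $v(x)$ have Gaussian decay, so $Bv(x)$ is defined and continuous in $x$. By Mercer's theorem,
\[
\mathcal E(B):=\E\,\frac{\big(v(\sigma^{(0)}),Bv(\sigma^{(1)})\big)}{T(\sigma^{(0)},\sigma^{(1)})}=\frac1Z\sum_n\lambda_n^{L-1}(U\phi_n,BU\phi_n).
\]
If $B$ is the projection onto degree $l$ at one site, then $\mathcal E(B)=\pi(l)$. Hence $\pi(l)\geq0$.

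\emph{Step 3: the total mass.} On $L^2(\Sp)$ let $Q=e^{t\Delta/2}$ and $o_j=Q^{-1/2}x^jQ^{1/2}$, where $x^j$ is multiplication by the $j$-th coordinate. If an operator $f$ acts on $\mathcal H_l$ as the scalar $f_l$, then $\sum_jx^jfx^j$ has the kernel \eqref{rec}. Taking $f=Q^{\mp1}$ gives
\begin{equation}\label{oo}
\sum_jo_j^*o_j=\gamma_l^+,\qquad \sum_jo_jo_j^*=\gamma_l^-\qquad\text{on }\mathcal H_l .
\end{equation}
Fix a real function $\chi$ on the layer. Let $\Phi_j(x)=\sum_z\chi(z)x_z^j$ and $O_j=\sum_z\chi(z)o_{j,z}$, where $o_{j,z}$ is $o_j$ acting at the site $z$. Then $O_j^*v(x)=\Phi_j(x)v(x)$, so $O_j^*U=U\Phi_j$. It follows that
\[
\|O_j^*U\phi_n\|^2=\sum_{n'}\lambda_{n'}(\Phi_j)_{nn'}^2,\qquad (U\phi_{n'},O_jU\phi_n)=\lambda_n(\Phi_j)_{nn'} .
\]
The vectors $U\phi_{n'}/\sqrt{\lambda_{n'}}$ are orthonormal, so Bessel's inequality gives
\[
\|O_jU\phi_n\|^2\geq\sum_{n'}\frac{\lambda_n^2}{\lambda_{n'}}(\Phi_j)_{nn'}^2 .
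\]
Comparing with \eqref{mass}, we find $|\varrho_{\Phi_j}|\leq\mathcal E(O_j^*O_j-O_jO_j^*)$. Operators at different sites commute, so \eqref{oo} yields
\[
\sum_j|\varrho_{\Phi_j}|\leq M\sum_z\chi(z)^2 .
\]

Apply this to $\chi(z)=\cos(k'\cdot z)$ and to $\chi(z)=\sin(k'\cdot z)$. The cross terms between the two cancel in $\hG$, because the model is invariant under reflection of the first coordinate. The sum of the resulting $2N$ measures, divided by $L^{d-1}$, is the required $\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IR}]
Let $F(u)=\int(u+w)^{-1}d\varrho(w)$, where we may assume $\varrho\neq0$. By the Cauchy--Schwarz inequality,
\[
\Big(\frac1F\Big)'(u)=\frac{\int(u+w)^{-2}d\varrho}{\big(\int(u+w)^{-1}d\varrho\big)^2}\geq\frac1M .
\]
Hence
\[
\frac1{\hG(k_1,k')}\geq\frac1{\hG(0,k')}+\frac{2-2\cos k_1}M .
\]
The same holds in every direction. Setting the coordinates of $k$ to zero one at a time gives $1/\hG(k)\geq\eps(k)/M$.

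For the bound on $M$, note that $\tanh(y)/y$ is decreasing and $y_l\geq t\alpha$. So \eqref{gamma} gives
\[
\frac{\gamma_l^+}{\gamma_l^-}\leq e^t\,\frac{1+\tanh t\alpha}{1-\tanh t\alpha}=e^{(N-1)t}.
\]
By \eqref{moments}, $M\leq(e^{(N-1)t}-1)\bar c\leq e^{(N-1)t}-1$.
\end{proof}

\section{Long-range Order of the Villain $O(N)$ Model}\label{S4}
The constant $M$ can be large only when $\bar c$ is large. A large $\bar c$, in turn, forces a loss in the infrared bound. We show that the second effect compensates for the first.

The relation between $M$ and $\bar c$ involves the function
\[
\Theta(w)=\int_0^\infty\frac{du}{w+\cosh u},\qquad w>-1 .
\]
We use the following elementary properties.
\begin{itemize}
\item $\Theta(\cosh y)=y/\sinh y$, and hence $(w^2-1)\Theta'+w\Theta=1$.
\item $\Theta$ is decreasing and convex, and $(1+w)\Theta(w)$ is nondecreasing.
\item $1/\Theta$ is concave, since $2\Theta'^2\leq\Theta\Theta''$ by the Cauchy--Schwarz inequality.
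\item For $c>-1$, the map $M\mapsto M\Theta(c+M/2)$ increases strictly from $0$ to $\infty$.
\end{itemize}
With $\kappa=\frac{d-1}{2d}$, the definition of $M_*$ reads
\begin{equation}\label{Mstar}
M_*(b)\,\Theta\big(1+\kappa M_*(b)\big)=1/b .
\end{equation}

\begin{lem}\label{key}
For all $N\geq2$, $L\geq2$ and $\beta>0$, we have $M\,\Theta(\bar c+M/2)\leq N/\beta$.
\end{lem}
\begin{proof}
Let $p=e^{t/2}\bar c$ and $p'=e^{-t/2}(\bar c+M)$. By \eqref{gamma} and \eqref{moments}, $p>0$ and
\[
\frac{p+p'}2=\sum_l\pi(l)\cosh y_l,\qquad p'-p=2t\alpha\sum_l\frac{\pi(l)}{\Theta(\cosh y_l)}\geq0 .
\]
Since $\pi$ is a probability distribution and $1/\Theta$ is concave, Jensen's inequality gives
\begin{equation}\label{jensen}
(p'-p)\,\Theta\Big(\frac{p+p'}2\Big)\leq(N-2)t .
\end{equation}
It remains to remove the factors $e^{\pm t/2}$, at a cost of at most $2t$.

Since $y_l\geq t\alpha$, we have $\gamma_l^+\gamma_l^-\geq1$. So $R:=pp'\geq1$ by the Cauchy--Schwarz inequality. For $u\geq0$ put
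\[
\xi(u)=2\sqrt R\,\sinh u\;\Theta(\sqrt R\cosh u).
\]
The differential equation for $\Theta$ gives
\[
\xi'(u)=2-2(R-1)\,\Theta'(\sqrt R\cosh u),
\]
which is nonincreasing. Thus $\xi$ is concave, and $\xi(0)=0$.

Let $u_0=\frac12\log(p'/p)$ and $u_1=u_0+\frac t2=\frac12\log(1+M/\bar c)$. Then $\xi(u_0)$ is the left side of \eqref{jensen}, and $\xi(u_1)=M\Theta(\bar c+M/2)$. Because $0<\bar c\leq1$,
\[
\xi(u_1)\leq\int_0^\infty\frac{2M\,du}{M+e^u}=2\log(1+M)\leq4u_1 .
\]
By concavity, $\xi(u_1)-\xi(u_0)\leq\frac{u_1-u_0}{u_1}\xi(u_1)\leq2t$. Together with \eqref{jensen}, this gives $\xi(u_1)\leq Nt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LRO}]
Write $M_*=M_*(\beta/N)$ and $g=g_{d,L}$. We may assume $gM_*\leq1$, since otherwise \eqref{main} is trivial.

By Theorem \ref{IR}, the loss $D(k):=M-\eps(k)\hG(k)$ lies in $[0,M]$, and $D(0)=M$. Parseval's identity gives
\begin{equation}\label{sumrules}
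D:=\frac1V\sum_kD(k)=M-2d(1-\bar c),\qquad 1-m_L^2=\frac1V\sum_{k\neq0}\frac{M-D(k)}{\eps(k)} .
\end{equation}
Since $\eps\leq4d$, it follows that
\begin{equation}\label{LP}
1-m_L^2\leq gM-\frac D{4d}.
\end{equation}
If $M\leq M_*$, this proves \eqref{main}.

Suppose $M>M_*$. By \eqref{sumrules},
\[
w:=\bar c+\frac M2=1+\kappa M+\frac D{2d}\ >\ w_*:=1+\kappa M_* .
\]
Lemma \ref{key} and \eqref{Mstar} give $M\Theta(w)\leq M_*\Theta(w_*)$. As $(1+w)\Theta(w)$ is nondecreasing, we deduce $M(1+w_*)\leq M_*(1+w)$. The terms $\kappa MM_*$ cancel, leaving
\[
M\leq M_*+\frac{M_*D}{4d}.
\]
Inserting this into \eqref{LP}, we obtain
\[
1-m_L^2\leq gM_*-(1-gM_*)\frac D{4d}\leq gM_* .
\]

Now let $b>b_d$ and $\beta\geq bN$. Then $M_*(\beta/N)\leq M_*(b)<1/g_d$. Since $g_{d,L}\to g_d$, the right side of \eqref{main} is at least $\frac12(1-g_dM_*(b))$ for $L\geq L_0(b,d)$. For $L<L_0$ we use $m_L^2\geq1/V$. This holds because all correlations are nonnegative, by Lemma \ref{walk} below.
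\end{proof}

\section{The Heat Kernel on the Sphere}\label{S5}
To show that Theorem \ref{LRO} is optimal, we need information on $h$ itself. The polynomial $P_l$ is bounded by $P_l(1)=\dim\mathcal H_l$ on $[-1,1]$. By Bernstein's inequality, it is bounded by $P_l(1)(2|c|+1)^l$ on $\mathbb C$. So $h$ is an entire function. On functions of $c=\langle x,y\rangle$ the Laplacian acts as
\[
\mathcal L=(1-c^2)\partial_c^2-(N-1)c\,\partial_c .
\]

\begin{lem}\label{zeros}
The function $h$ is a locally uniform limit of polynomials with positive leading coefficient whose zeros all lie in $(-\infty,-1]$.
\end{lem}
\begin{proof}
Let $p_0$ be a polynomial of degree $n$ with positive leading coefficient and $n$ simple zeros in $(-\infty,-1)$. Let $p_u=e^{u\mathcal L/2}p_0$. This is again of degree $n$ with positive leading coefficient, and it is positive on $[-1,1]$. Its zeros $\zeta_i$ therefore stay bounded on bounded time intervals, and they cannot reach $-1$.

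As long as the zeros are simple, they are real and satisfy
\[
\dot\zeta_i=(\zeta_i^2-1)S_i+\frac{N-1}2\zeta_i,\qquad S_i=\sum_{j\neq i}\frac1{\zeta_i-\zeta_j}.
\]
Consequently
\[
\frac d{du}\sum_{i<j}\log|\zeta_i-\zeta_j|=\sum_iS_i\dot\zeta_i=\sum_i(\zeta_i^2-1)S_i^2+\frac{N-1}2\binom n2\geq0 .
\]
So the zeros never collide, and they remain in $(-\infty,-1)$.

By continuity, the zeros of $p_t$ lie in $(-\infty,-1]$ also when $p_0$ is the multiple of $(1+c)^n$ that is a probability density on the sphere. In that case $p_t=\sum_l\hat p(l)q_lP_l$, where $\hat p(l)$ is the mean of $P_l/P_l(1)$ under $p_0$. We have $|\hat p(l)|\leq1$, and $\hat p(l)\to1$ as $n\to\infty$. Thus $p_t\to h$ locally uniformly.
\end{proof}

Let $J=h'/h$. The heat kernel is positive on $[-1,1]$. By Lemma \ref{zeros}, $J$ is analytic off $(-\infty,-1]$, where it is a limit of sums $\sum_i(c+r_i)^{-1}$ with $r_i\geq1$. Hence, on $[-1,\infty)$,
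\begin{equation}\label{Jprop}
J\text{ is positive, nonincreasing and convex, and }(1+c)J(c)\text{ is nondecreasing.}
\end{equation}
By Rolle's theorem, the derivatives of the approximating polynomials also have their zeros in $(-\infty,-1]$. They are therefore nonnegative and log-concave on $(-1,\infty)$. This implies
\begin{equation}\label{deriv}
0\leq h^{(m+n)}\leq J^n\,h^{(m)}\qquad\text{on }[-1,\infty),\quad m,n\geq0 .
\end{equation}

\begin{lem}\label{limit}
Let $N\to\infty$ and $\beta/N\to b\in(0,\infty)$. For $c>-1$, let $\mathcal M(c)$ be the solution of $\mathcal M\,\Theta(c+\mathcal M/2)=1/b$. Then $J/N\to1/\mathcal M$ locally uniformly on $(-1,\infty)$, together with all derivatives. Moreover, there are $C,\kappa_0>0$ such that, for large $N$,
\[
J\leq CN\quad\text{and}\quad J'\leq-2\kappa_0N\qquad\text{on }[-1,1].
\]
\end{lem}
\begin{proof}
Put $\tau=1/b$, so that $Nt\to\tau$. First fix $c=\cosh\eta\geq1$. The generating function of $\mathcal C_l^\alpha(c)$ is $(1-ue^\eta)^{-\alpha}(1-ue^{-\eta})^{-\alpha}$. For $\alpha\geq1$ this sequence is thus a convolution of two positive log-concave sequences, and so it is positive and log-concave. Hence
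\[
\pi_c(l)=q_lP_l(c)/h(c)
\]
is a probability distribution, and $\pi_c(l+1)/\pi_c(l)$ decreases by at least a factor $e^{-t}$ at each step. If $l_*$ is its mode, then $\pi_c(l_*+i)\leq e^{-t|i|(|i|-1)/2}$. It follows that
\[
\sum_l\pi_c(l)e^{A|y_l-y_{l_*}|}\to1\qquad\text{for every }A>0 .
\]

By \eqref{rec}, $\sum_l\pi_c(l)\gamma_l^-=c$. Since $\gamma_l^-\geq a_l^-e^{t(l-1)}$, the numbers $y_{l_*}$ stay bounded. Along a subsequence, $y_{l_*}\to y\geq\tau/2$. With $\mathcal M=\tau\sinh y/y$, formula \eqref{gamma} then gives $c=\cosh y-\mathcal M/2$. Thus $\mathcal M\Theta(c+\mathcal M/2)=\tau$, that is, $\mathcal M=\mathcal M(c)$.

Next, $\mathcal LP_l=-l(l+N-2)P_l$ gives
\[
(c^2-1)(J^2+J')+(N-1)cJ=\sum_l\pi_c(l)\,l(l+N-2)=N^2\Big(\frac{y^2}{\tau^2}-\frac14+o(1)\Big).
\]
By \eqref{Jprop}, $|J'|\leq J/2$. So $J/N$ converges along the subsequence to the unique root $j\geq0$ of
\[
(c^2-1)j^2+cj+\tfrac14=y^2/\tau^2 .
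\]
The value $j=1/\mathcal M$ solves this equation, because $(c+\mathcal M/2)^2-1=\sinh^2y$. The limit does not depend on the subsequence, so $J(c)/N\to1/\mathcal M(c)$ for all $c\geq1$.

For complex $c\notin(-\infty,-1]$ we have $|J(c)|\leq J(1)\sup_{r\geq1}\frac{1+r}{|c+r|}$. By Vitali's theorem, $J/N$ converges locally uniformly on this domain to an analytic function $j$. By \eqref{Jprop}, $j$ is positive and nonincreasing on $(-1,\infty)$. The identity $\Theta(c+\frac1{2j})=\tau j$ extends analytically from $[1,\infty)$ to $(-1,\infty)$, so $j=1/\mathcal M$ there. Differentiating this identity shows $j'(1)\neq0$. The bound on $J'$ follows, since $J'\leq J'(1)$ on $[-1,1]$.

It remains to bound $J(-1)$. Let $\tilde h$ and $\tilde J$ correspond to the time $t/2$. Apply the Laplacian to the identity
\[
h(\langle x,y\rangle)=\int\tilde h(\langle x,x'\rangle)\tilde h(\langle x',y\rangle)\,dx',
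\]
integrate by parts, and set $y=-x$. With $u=\langle x,x'\rangle$ we get
\[
(N-1)h'(-1)=\int(1-u^2)\tilde J(u)\tilde J(-u)\,\tilde h(u)\tilde h(-u)\,dx'\leq4\tilde J(1)^2h(-1),
\]
where we used $(1\pm u)\tilde J(\pm u)\leq2\tilde J(1)$. The first part of the proof gives $\tilde J(1)=O(N)$. Hence $J(-1)=O(N)$.
\end{proof}

\section{The Order Parameter for Large $N$}\label{S6}
We now work in the setting of Theorem \ref{largeN}. The symbol $o(1)$ refers to the limit $\min(N,L)\to\infty$, and constants may depend on $b$ and $d$. Integrals in $k$ are taken with respect to $dk/(2\pi)^d$ on $[-\pi,\pi]^d$.

The idea is to compare the model with a Gaussian field of covariance $M_0/(\eps(k)+\mu)$. Its parameters are chosen so that
\begin{equation}\label{param}
c_0=1-\frac{M_0-\mu}{2d},\qquad M_0\,\Theta(c_0+M_0/2)=\frac1b .
\end{equation}
There are two cases.
\begin{itemize}
\item If $b\geq b_d$, take $\mu=0$ and $M_0=M_*(b)$. Then $M_0\leq1/g_d<2d$.
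\item If $b<b_d$, take $M_0=\big(\int(\eps+\mu)^{-1}\big)^{-1}$, so that $c_0=M_0\int\cos k_1/(\eps+\mu)$. As $\mu$ goes from $0$ to $\infty$, the quantity $M_0\Theta(c_0+M_0/2)$ goes continuously from $1/b_d$ to $\infty$. So some $\mu>0$ satisfies \eqref{param}.
\end{itemize}
In both cases $0<c_0<1$ and $M_0\int(\eps+\mu)^{-1}\leq1$. Put
\[
J_0=J(c_0),\qquad \Lambda=\frac{2d+\mu}{M_0}=1+\frac{2dc_0}{M_0},\qquad S_0=\frac12\int\log\frac{M_0}{\eps+\mu}.
\]
By Lemma \ref{limit}, $J_0/N\to1/M_0$.

The first lemma allows spins of length less than one, which we need in Section \ref{S7}.

\begin{lem}\label{upper}
Uniformly in $u\in[0,\frac12]^{\T_L^d}$, with $r_z=\sqrt{1-2u_z}$,
\[
\prod_zr_z^{N-2}\int\exp\Big(J_0\sum_e(r_zr_{z'}c_e-c_0)+\frac{J_0\mu}{2V}\Big|\sum_zr_z\sigma_z\Big|^2\Big)d\sigma\leq\exp\Big(NV(S_0+o(1))-N\Lambda\sum_zu_z\Big).
\]
\end{lem}
\begin{proof}
Fix $\eta\in(0,1)$. For $\phi:\T_L^d\to\mathbb R^N$ let
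\[
\mathcal Q(\phi)=\frac{J_0}N\Big(\sum_e|\phi_z-\phi_{z'}|^2+(\mu+\eta)\sum_z|\phi_z|^2-\frac\mu V\Big|\sum_z\phi_z\Big|^2\Big).
\]
This form has eigenvalues $\frac{J_0}N(\eps(k)+\mu+\eta)$ for $k\neq0$, and $\frac{J_0}N\eta$ for $k=0$. Hence
\[
\int e^{-N\mathcal Q(\phi)/2}d\phi\leq(2\pi/N)^{NV/2}e^{NV(S_0+o(1))}.
\]

Restrict this integral to the shells $r_z\leq|\phi_z|\leq r_z+1/N$. There $N\mathcal Q(\phi)=N\mathcal Q(r\sigma)+O(V)$, where $\sigma_z=\phi_z/|\phi_z|$. The unit ball has volume $(2\pi e/N)^{N/2}e^{o(N)}$. The volume of the shell at $z$ is larger than this by a factor $(r_z+1/N)^N-r_z^N\geq r_z^{N-2}/4$. Therefore
\[
\prod_zr_z^{N-2}\int e^{-N\mathcal Q(r\sigma)/2}d\sigma\leq e^{NV(S_0-\frac12+o(1))}.
\]
Now
\[
-\frac N2\mathcal Q(r\sigma)=J_0\sum_er_zr_{z'}c_e+\frac{J_0\mu}{2V}\Big|\sum_zr_z\sigma_z\Big|^2-J_0(2d+\mu+\eta)\sum_z\Big(\frac12-u_z\Big).
\]
Since $J_0(2d+\mu)=N(\Lambda+o(1))$ and $\frac12(\Lambda-1)=dc_0/M_0$, the claim follows up to an error $C\eta NV$ in the exponent. As $\eta$ is arbitrary, this proves the lemma.
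\end{proof}

\begin{lem}\label{lower}
We have $Z\geq h(c_0)^{dV}e^{NV(S_0-o(1))}$.
\end{lem}
\begin{proof}
Fix $\eta>0$. Let $\Gamma$ be the convolution operator on the torus with symbol $M_0/(\eps(k)+\mu+\eta)$. For large $L$ we have $\Gamma(0,0)<1$. Let $\phi$ be the Gaussian field in $\mathbb R^N$ whose components are independent with covariance $\Gamma/N$, and whose mean is a constant vector of squared length $1-\Gamma(0,0)$.

Its relative entropy with respect to independent $\mathcal N(0,I/N)$ vectors is $-\frac N2\log\det\Gamma$. The map $\phi_z\mapsto\sigma_z=\phi_z/|\phi_z|$ sends this reference measure to $d\sigma$, and it does not increase relative entropy. So the Gibbs variational principle gives
\[
\log Z\geq\frac N2\log\det\Gamma+\sum_e\E_\phi\log h(c_e).
\]
By the law of large numbers, under $\E_\phi$ the variable $c_e$ converges in probability to
\[
1-\frac{M_0}{2d}\int\frac{\eps}{\eps+\mu+\eta}.
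\]
This number tends to $c_0$ as $\eta\to0$. By Lemma \ref{limit}, $\frac1N\log h$ is Lipschitz on $[-1,1]$, uniformly in $N$. Finally, $\frac1{2V}\log\det\Gamma\to\frac12\int\log\frac{M_0}{\eps+\mu+\eta}$, which tends to $S_0$ as $\eta\to0$.
\end{proof}

By Lemma \ref{limit}, for $c\in[-1,1]$ we have
\[
\log h(c)\leq\log h(c_0)+J_0(c-c_0)-\kappa_0N(c-c_0)^2 .
\]
Lemma \ref{upper} with $u=0$ and Lemma \ref{lower} then give
\begin{equation}\label{conc}
\E\exp\Big(\kappa_0N\sum_e(c_e-c_0)^2+\frac{J_0\mu}{2V}\Big|\sum_z\sigma_z\Big|^2\Big)\leq e^{o(NV)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{largeN}, part 1]
By \eqref{conc} and Jensen's inequality, $\bar c\to c_0$ and $\mu\,m_L^2\to0$. If $b<b_d$, then $\mu>0$ and we are done.

Let $b\geq b_d$. Lemma \ref{key} and \eqref{param} give $\limsup M\leq M_0$. On the other hand, \eqref{sumrules} gives $M=D+2d(1-\bar c)$, where $D\geq0$ and $2d(1-\bar c)\to M_0$. Hence $M\to M_0$ and $D\to0$. For every $\eta>0$,
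\[
\frac1V\sum_{k\neq0}\frac{D(k)}{\eps(k)}\leq\frac D\eta+\frac MV\sum_{0<\eps(k)<\eta}\frac1{\eps(k)} .
\]
Since $d\geq3$, the last term tends to $0$ as $\eta\to0$, uniformly in $L$. The second identity in \eqref{sumrules} now gives $1-m_L^2\to g_dM_0=g_dM_*(b)$.
\end{proof}

\section{Absence of Long-range Order}\label{S7}
We first write the two-point function as a sum over walks. Let $\nu_0$ be the uniform probability measure on $\Sp$. For $k\geq1$, let $\nu_k$ be the image of
\[
\frac{u^{k-1}}{(k-1)!}\,r^{N-2}\,du\,d\nu_0(\sigma),\qquad u\in[0,\tfrac12],\quad r=\sqrt{1-2u},
\]
under $(u,\sigma)\mapsto\phi=r\sigma$. Its total mass is $1/(N(N+2)\cdots(N+2k-2))$, which is at most $\min\{N^{-k},1/k!\}$.

For a nearest-neighbour walk $\omega$ of length $|\omega|$, let $n_e$ be the number of times it crosses $e$. Let $k_z$ be the number of its visits to $z$, so that $\sum_zk_z=|\omega|+1$. Define
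\[
Z_\omega=\int\prod_eh^{(n_e)}(\langle\phi_z,\phi_{z'}\rangle)\prod_zd\nu_{k_z}(\phi_z).
\]
By \eqref{deriv}, $Z_\omega\geq0$.

\begin{lem}\label{walk}
For all $N\geq2$ and all sites $z_0,z_1$,
\[
\E\langle\sigma_{z_0},\sigma_{z_1}\rangle=N\sum_{\omega:z_0\to z_1}\frac{Z_\omega}Z\ \geq0 .
\]
\end{lem}
\begin{proof}
The divergence theorem gives $\int\phi^1f\,d\nu_k=\int\partial_1f\,d\nu_{k+1}$ for all $k\geq0$. Apply this to the factor $\phi_{z_0}^1$ in $Z\,\E[\sigma_{z_0}^1\sigma_{z_1}^1]$. The derivative may act on $\phi_{z_1}^1$, which ends the walk. Otherwise it acts on the weight of an edge from $z_0$ to a neighbour $z$. In that case it raises the order of differentiation of the weight by one and produces the factor $\phi_z^1$. We then repeat the operation at $z$.

After $n$ steps the remainder has at most $(2d)^n$ terms. By \eqref{deriv}, each of them is at most
\[
h(1)^{dV}J(1)^n\prod_z\frac1{k_z!}\leq h(1)^{dV}\frac{(VJ(1))^n}{n!}.
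\]
So the remainder tends to zero.
\end{proof}

We return to the setting of Section \ref{S6}. For nonnegative integers $n=(n_e)$ and for $u\in[0,\frac12]^{\T_L^d}$, with $r_z=\sqrt{1-2u_z}$, let
\[
\mathcal W(n,u)=\prod_zr_z^{N-2}\;\E\prod_ef_e(c_e),\qquad f_e(c)=\frac{h^{(n_e)}(r_zr_{z'}c)}{h(c)} .
\]
Setting $u_z=0$ when $k_z=0$, we have
\begin{equation}\label{ZW}
\frac{Z_\omega}Z=\int\mathcal W(n,u)\prod_{z:k_z\geq1}\frac{u_z^{k_z-1}}{(k_z-1)!}\,du_z .
\end{equation}

\begin{lem}\label{chess}
Let $\delta>0$. For all large $N$, all large even $L$, and all $n$ and $u$,
\[
\log\mathcal W(n,u)\leq\Big(\log\frac N{M_0}+\delta\Big)\sum_en_e-N(\Lambda-\delta)\sum_zu_z .
\]
\end{lem}
\begin{proof}
For even $L$, a nearest-neighbour model with a symmetric kernel is reflection positive in the coordinate hyperplanes through sites. We may therefore use the chessboard estimate \cite{FILS}, \cite[Theorem 5.8]{Bis}. It states that, if $F_B\geq0$ is a function of the spins in the unit cube $B$, then
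\[
\E\prod_BF_B\leq\prod_B\big(\E F_B^{\mathrm{per}}\big)^{1/V}.
\]
Here $F_B^{\mathrm{per}}$ is the product of the $V$ copies of $F_B$ obtained by successive reflections in the faces of the cubes. Take
\[
F_B=\prod_{z\in B}r_z^{(N-2)/2^d}\prod_{e\subset B}f_e(c_e)^{1/2^{d-1}}.
\]
We obtain $\mathcal W(n,u)\leq\prod_B\mathcal W(n^B,u^B)^{1/V}$, where $(n^B,u^B)$ extends the data on $B$ by reflections. The right side of the inequality in the lemma is the average of its values at the $(n^B,u^B)$. So it suffices to treat such periodic data.

For periodic data let $\theta=\max\{\max_en_e/N,\ \max_zu_z\}$. Then
\[
2^{-d}NV\theta\leq\sum_en_e+N\sum_zu_z\leq(d+1)NV\theta .
\]
It is thus enough to prove that, for each fixed $\theta_0\in(0,\frac14)$,
\begin{equation}\label{goal}
\log\mathcal W(n,u)\leq\log\frac N{M_0}\sum_en_e-N\Lambda\sum_zu_z+NV\theta\,(C\theta_0+o(1)),
\end{equation}
where $C$ does not depend on $\theta_0$ and the $o(1)$ is uniform in $n,u$.

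\emph{Case $\theta\geq\theta_0$.} All Taylor coefficients of $h$ at a point $c\geq-1$ are nonnegative. So $h^{(m)}(c)\rho^m/m!\leq h(c+\rho)$ for $\rho>0$. By log-concavity, $h(c+\rho)\leq h(c_0)e^{J_0(c+\rho-c_0)}$. Choosing $\rho=m/J_0$ and using $m!\leq e\sqrt m\,(m/e)^m$, we find
\[
h^{(m)}(c)\leq e\sqrt{m+1}\;J_0^m\,h(c_0)\,e^{J_0(c-c_0)} .
\]
This also holds for $m=0$. Apply it on every edge in the integral $Z\,\mathcal W(n,u)$, and then use Lemmas \ref{upper} and \ref{lower}. The result is
\[
\log\mathcal W(n,u)\leq\log J_0\sum_en_e-N\Lambda\sum_zu_z+dV\big(1+\log(1+N\theta)\big)+o(NV).
\]
Since $J_0/N\to1/M_0$ and $\theta\geq\theta_0$, this implies \eqref{goal}.

\emph{Case $\theta<\theta_0$.} By \eqref{deriv} and log-concavity,
\[
\log f_e(c)\leq n_e\log J(r_zr_{z'}c)+J(c)\,c\,(r_zr_{z'}-1).
\]
By Lemma \ref{limit}, $|J(c)/N-1/M_0|\leq C|c-c_0|+o(1)$ on $[-1,1]$. Also $r_zr_{z'}=1-u_z-u_{z'}+O(\theta^2)$. Hence
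\[
\log f_e(c)\leq n_e\log\frac N{M_0}-\frac{Nc_0}{M_0}(u_z+u_{z'})+CN\theta\big(|c-c_0|+\theta_0+o(1)\big).
\]
We use $r_z^{N-2}\leq e^{-(N-2)u_z}$ and $\Lambda=1+2dc_0/M_0$, together with
\[
C\theta|c-c_0|\leq\frac\theta{\theta_0}\kappa_0(c-c_0)^2+\frac{C^2\theta\theta_0}{4\kappa_0}.
\]
This gives \eqref{goal} up to the additional term
\[
\log\E\exp\Big(\frac\theta{\theta_0}\kappa_0N\sum_e(c_e-c_0)^2\Big).
\]
Since $\theta/\theta_0\leq1$, Jensen's inequality and \eqref{conc} bound this term by $\frac\theta{\theta_0}o(NV)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{largeN}, part 2]
Insert Lemma \ref{chess} into \eqref{ZW} and extend the integrals to $[0,\infty)$. For $\delta<\Lambda$ we get
\[
\frac{NZ_\omega}Z\leq\frac1{\Lambda-\delta}\Big(\frac{e^\delta}{M_0(\Lambda-\delta)}\Big)^{|\omega|}.
\]
For $b<b_d$ we have $M_0\Lambda=2d+\mu>2d$. So we can fix $\delta$ such that the ratio in brackets is less than $1/(2d)$. There are at most $(2d)^n$ walks of length $n$ from a given site, and Lemma \ref{walk} gives \eqref{decay}.
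\end{proof}

\begin{proof}[Proof of Theorem \ref{larged}]
We start with long-range order. Note that $q_l/q_{l+1}=e^{s+tl}$, and that $t\leq s$ because $N\geq3$. We have
\[
\gamma_l^+\leq e^{s+tl},\qquad \gamma_l^-\geq a_l^-e^{s+t(l-1)} .
\]
If $tl\leq1$, then $\gamma_l^+\leq e^{s+1}$. If $tl>1$, then $1/a_l^-\leq2+(N-2)t\leq2+2s$, and so $\gamma_l^+\leq(2+2s)e^s\gamma_l^-$. By \eqref{moments}, $M\leq(5+2s)e^s$. Now \eqref{LP} gives $m_L^2\geq1-(5+2s)e^sg_{d,L}$. We conclude as in the proof of Theorem \ref{LRO}.

Next let $s>\log(4d)$. Expand every edge weight in $Z_\omega$ in its Taylor series at $0$. By \eqref{deriv}, the coefficients of $h^{(n)}$ are nonnegative and are at most $J(0)^n$ times those of $h$. Every monomial $\prod_e\langle\phi_z,\phi_{z'}\rangle^{m_e}$ has a nonnegative integral against $\prod_z\nu_0$. Its integral against $\prod_z\nu_{k_z}$ is at most $\prod_zN^{-k_z}$ times that value. Hence
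\[
NZ_\omega/Z\leq(J(0)/N)^{|\omega|},
\]
and it suffices to show that $2dJ(0)<N$.

Let $d_l^{(N)}=P_l(1)$ be the dimension of $\mathcal H_l$ on $\Sp$. The identity $(\mathcal C_{l+1}^\alpha)'=2\alpha\,\mathcal C_l^{\alpha+1}$ gives
\[
h'(1)=Ne^{-s}\sum_lq_le^{-tl}d_l^{(N+2)} .
\]
Since $s\geq3/2$,
\[
\frac{d_l^{(N+2)}}{d_l^{(N)}}=\frac{(2l+N)(l+N-1)(l+N-2)}{(2l+N-2)N(N-1)}\leq\Big(1+\frac{2l}N\Big)\Big(1+\frac l{N-1}\Big)\leq e^{3l/(N-1)}\leq e^{tl}.
\]
So $J(1)\leq Ne^{-s}$. By \eqref{Jprop}, $J(0)\leq2J(1)\leq2Ne^{-s}<N/(2d)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The inequalities follow from Theorems \ref{LRO} and \ref{larged}. For the limit it is enough to consider two kinds of sequences: those with $d\to\infty$, and those with $d$ fixed and $N\to\infty$.

If $d\to\infty$, then $g_d\sim1/(2d)$. So Theorem \ref{larged} gives long-range order for $s\leq\log d-2\log\log d$, and decay for $s>\log(4d)$. Thus $\beta_\pm\sim(N-1)/(2\log d)\sim(N-1)b_d$, uniformly in $N$.

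Let $d$ be fixed, and suppose $\liminf_N\beta_-/N<b_d$. Then, along a subsequence, exponential decay fails at values $\beta_N$ with $\beta_N/N\to b<b_d$. Theorem \ref{larged} shows that $b>0$. This contradicts part 2 of Theorem \ref{largeN}. Since $\beta_-\leq\beta_+\leq Nb_d$, both $\beta_-/N$ and $\beta_+/N$ tend to $b_d$.
\end{proof}

\end{document}
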